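\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\Jump}{\mathcal{J}}

\title{\large\bf ON THE MOMENTS OF SECULAR COEFFICIENTS, MAGIC SQUARES AND THE LINEAR EHRHART COEFFICIENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint moments of the secular coefficients of a Haar unitary matrix are polynomials in $N$ when the matrix size and the indices grow proportionally to $N$. These are the stretched Kostka polynomials of rectangular shape. They include the Ehrhart polynomials of all transportation polytopes, and in particular those of the Birkhoff polytopes. Conjectures of Stanley and of King, Tollu and Toumazet predict that their coefficients are non-negative. We determine the linear coefficient of every one of these polynomials and prove that it is positive unless the polynomial is constant. For $n\times n$ magic squares it equals $\sum_{k\le n}(n-k)/k^2$. For a general transportation polytope it is half the expected value of a random optimal transport problem. The proof rests on an integration by parts identity which, to first order, turns wall-crossing into a P\'olya urn.
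\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and main results}

Let $\mathbf g$ be Haar-distributed on $\mathbb U(N)$ and define its secular coefficients by
\[
\det(\mathbf I+z\mathbf g)=\sum_{j=0}^N \Sc_j(\mathbf g)z^j .
\]
For a vector $a$ we write $|a|$ for the sum of its coordinates and $a_I=\sum_{i\in I}a_i$. We write $\#I$ for the size of a set and $[m]=\{1,\dots,m\}$. Given $a\in\mathbb Z_{\ge0}^m$ and $b\in\mathbb Z_{\ge0}^n$ with $|a|=|b|$, consider the joint moments
\[
\mathrm M_N(a,b)=\mathbb E_{\mathbb U(N)}\Bigg[\prod_{i=1}^m\Sc_{a_i}(\mathbf g)\prod_{j=1}^n\overline{\Sc_{b_j}(\mathbf g)}\Bigg].
\]
Integer moments of the characteristic polynomial are built from these. For example, the moments of moments $\mathrm{MoM}_{\mathbb U(N)}(k;q)$ of \cite{FK,BK,AEN} are the sums of $\mathrm M_N(a,b)$ over all $a,b\in\{0,\dots,N\}^{kq}$ whose sums agree on each of $k$ consecutive blocks of length $q$.

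The moments $\mathrm M_N(a,b)$ count lattice points. Diaconis and Gamburd \cite{DG} showed that for $N\ge|a|$ they count the integer points of the transportation polytope $\mathcal T(a,b)$, which consists of the non-negative $m\times n$ matrices with row sums $a$ and column sums $b$. For smaller $N$ they are Kostka numbers $K_{\lambda,\mu}$ with $\lambda$ a rectangle, so they count Gelfand-Tsetlin patterns with prescribed row sums, see Proposition \ref{PropMoments}. Dilating all parameters leads to the polynomials
\[
\mathsf T_{a,b}(N)=\#\big(N\mathcal T(a,b)\cap\mathbb Z^{m\times n}\big),\qquad \mathsf K_{\lambda,\mu}(N)=K_{N\lambda,N\mu}.
\]
The best known is $\mathsf H_n=\mathsf T_{(1^n),(1^n)}$, the Ehrhart polynomial of the Birkhoff polytope. It counts $n\times n$ magic squares with row and column sums $N$. For instance
\[
\mathsf H_3(N)=1+\tfrac94N+\tfrac{15}{8}N^2+\tfrac34N^3+\tfrac18N^4 .
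\]

Ehrhart and Stanley found the integer roots of $\mathsf H_n$ and a reflection symmetry, see \cite{Stanley}. Assiotis, Eriksson and Ni \cite{AEN} proved the analogous results for the moments of moments and asked about the remaining roots. Much less is known about coefficients. The polynomials $\mathsf H_n$ were computed for $n\le 9$ in \cite{BP}, and the asymptotics of the leading coefficient were found in \cite{CM}. De Loera, Liu and Yoshida \cite{DLY} expressed each coefficient as a signed sum over pairs of a permutation and a rooted tree, from which its sign is not visible.

Stanley conjectured that all coefficients of $\mathsf H_n$ are positive, see \cite{Stanley,Liu}. King, Tollu and Toumazet \cite{KTT} conjectured non-negativity for stretched Kostka and Littlewood-Richardson polynomials. Positivity is known for transportation polytopes with two rows, by Ferroni \cite{Ferroni} and Ferroni-McGinnis \cite{FM}, and for skew Gelfand-Tsetlin polytopes without row sum constraints \cite{JM}. Ferudun \cite{Ferudun} proved the Littlewood-Richardson case for partitions with at most five parts.

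The linear coefficient has a special role in such questions. It is the one that becomes negative in the classical counterexamples, see \cite{Liu}. For order polytopes of skew shapes its positivity implies that of all other coefficients \cite{FMP}. In \cite{Ferudun} it is the coefficient for which local arguments fail and a global computer certificate is needed, and that paper also searches a family of $3\times 8$ transportation polytopes for a negative one. For generalised permutohedra its positivity is a theorem of Castillo-Liu \cite{CL} and Jochemko-Ravichandran \cite{JR}, which covers transportation polytopes with two rows. As far as we are aware, even the sign of $\mathsf H_n'(0)$ was not known for general $n$.

We determine this coefficient in all sizes. For $1\le p\le m-1$ put
\[
\beta_m(p)=\frac{(p-1)!\,(m-p-1)!}{(m-1)!}.
\]
Fix $1\le r\le d-1$. Call a pair $(A,j)$, with $A\subset[d]$ and $j\in\mathbb Z$, \emph{admissible} if $1\le j\le r-1$ and $1\le \#A-j\le d-r-1$. For $\mu\in\mathbb R^d$ define
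\[
\Phi(\mu)=\frac14\sum_{(A,j)\text{ admissible}}\beta_r(j)\,\beta_{d-r}(\#A-j)\,\Big|\mu_A-\frac jr\,\mu_{[d]}\Big| .
\]

\begin{thm}\label{MainThmU}
Let $w\ge1$ be an integer, let $\lambda=(w^r)$, and let $\mu\in\{0,\dots,w\}^d$ satisfy $|\mu|=rw$. Then
\begin{equation}\label{MainFormula}
\mathsf K_{\lambda,\mu}'(0)=\Phi(w^r,0^{d-r})-\Phi(\mu).
\end{equation}
This is a concave piecewise linear function of $\mu$. It is strictly positive unless $\mathsf K_{\lambda,\mu}$ is identically $1$.
\end{thm}

For transportation polytopes the answer is a sum of non-negative terms, and it has a probabilistic meaning. A standard logistic random variable has distribution function $(1+e^{-u})^{-1}$.

\begin{thm}\label{MainThmT}
Let $a\in\mathbb Z_{\ge0}^m$ and $b\in\mathbb Z_{\ge0}^n$ satisfy $|a|=|b|=t>0$. Then
\begin{equation}\label{TFormula}
\mathsf T_{a,b}'(0)=\frac14\sum_{I,J}\beta_m(\#I)\,\beta_n(\#J)\min\{a_I,\ t-a_I,\ b_J,\ t-b_J\},
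\end{equation}
where $I$ and $J$ run over the non-empty proper subsets of $[m]$ and $[n]$. If $\xi_1,\dots,\xi_m$, $\eta_1,\dots,\eta_n$ are independent standard logistic variables, then also
\begin{equation}\label{OTFormula}
\mathsf T_{a,b}'(0)=\frac12\,\mathbb E\Bigg[\max_{X\in\mathcal T(a,b)}\sum_{i,j}X_{ij}\,\xi_i\eta_j\Bigg].
\end{equation}
Unless $\mathcal T(a,b)$ is a point, we have $0<\mathsf T'_{a,b}(0)\le \pi^2t/6$.
\end{thm}

\begin{cor}\label{CorMagic}
For every $n\ge2$,
\begin{equation}\label{MagicFormula}
\mathsf H_n'(0)=\sum_{k=1}^{n}\frac{n-k}{k^2}.
\end{equation}
In particular the constant $\pi^2/6$ above is optimal. Moreover, $\mathsf H_n$ has a complex root $\rho$ with
\[
-\Re\rho\le \frac{\pi^2 n}{6\log n!}\,|\rho| .
\]
Hence no sector $|\arg(-z)|\le\alpha$ with $\alpha<\pi/2$ contains the roots of $\mathsf H_n$ once $n$ is large.
\end{cor}

\begin{rmk}
For $n=2,\dots,6$, formula (\ref{MagicFormula}) gives $1,\frac94,\frac{65}{18},\frac{725}{144},\frac{3899}{600}$, in agreement with the known polynomials. For $a=(3,3,3)$ and $b=(2,1^7)$, formula (\ref{TFormula}) gives $\frac{2157}{280}$, the minimum reported in the search of \cite{Ferudun}. For $\lambda=(2,2,2)$ and $\mu=(1^6)$, formula (\ref{MainFormula}) gives $2$, and here $\mathsf K_{\lambda,\mu}(N)=\binom{N+4}4+\binom{N+2}4$.
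\end{rmk}

\subsection{Strategy of proof, connections and extensions}

The Kostka numbers of a rectangle are piecewise polynomial in $\mu$, so the linear coefficient is piecewise linear. We compute how it bends across each wall. The Weyl character formula reduces this to the coefficients of the Cauchy kernel $\prod_{i,j}(1-x_i/z_j)^{-1}$, expanded with respect to an arbitrary ordering of the variables.

The bend of a vector partition function generally depends on the point at which the wall is crossed. The main step, Proposition \ref{PropJump}, shows that for the Cauchy kernel this dependence enters only through two constant terms, and in our application these sum to $1$. To prove it we split the kernel into monomials in the Lagrange weights $L_k=\prod_{l\ne k}(1-x_l/x_k)^{-1}$. We then construct explicit vector fields which act on the $L_k$ by affine maps. Integration by parts along these fields lowers the exponents one at a time, with the transition probabilities of a P\'olya urn. The errors are of second order and do not affect the linear coefficient.

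Section \ref{SectionGeneral} is an elementary version of standard material on vector partition functions, namely the residue formulae of Szenes-Vergne \cite{SV} and Paradan's wall-crossing formula \cite{BV}. We prove what we need from it. The new ingredients are in Section \ref{SectionU}.

\begin{rmk}[Random assignment]
The sum $\sum_{k\le n}k^{-2}$ in (\ref{MagicFormula}) is also the expected cost of the $n\times n$ assignment problem with exponential costs, by the formula of Parisi proven in \cite{LW,NPS}. Urn processes appear in that subject too, see \cite{Wastlund}. We do not use these results and do not know a direct link.
\end{rmk}

\begin{rmk}[Further shapes]
The largest letter in a rectangular tableau occupies the end of the last row. Hence $K_{(w^{r-1},u),\mu}=K_{(w^r),(\mu,w-u)}$ for $0\le u\le w$, and Theorem \ref{MainThmU} also covers the shapes $(w^{r-1},u)$.
\end{rmk}

\begin{rmk}[What is not proven]
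We treat only the linear coefficient, so we do not settle Stanley's conjecture. The argument of \cite{FMP} that passes to higher coefficients does not apply directly when row sums are constrained. Our theorems also do not give the linear coefficient of $\mathrm{MoM}_{\mathbb U(N)}(k;q)$, since the number of moments $\mathrm M_N(a,b)$ in that sum grows with $N$.
\end{rmk}

\paragraph{Organisation of the paper}
Section \ref{SectionPrelim} sets up chamber polynomials and recalls the facts on Kostka numbers that we use. Theorem \ref{MainThmU} is proven in Section \ref{SectionU}. Theorem \ref{MainThmT} and Corollary \ref{CorMagic} are deduced in Section \ref{SectionT}.

\section{Preliminaries}\label{SectionPrelim}

\subsection{General preliminaries}\label{SectionGeneral}

Let $V$ be a finite totally ordered set with $\#V\ge2$, with one variable $y_v$ for each $v\in V$. Subsets of $V$ inherit the order. Let $\mathcal A_V$ be the algebra generated by the functions $y_u/y_v$ and $(1-y_u/y_v)^{-1}$ with $u\ne v$. It is preserved by the operators $\theta_v=y_v\,\partial/\partial y_v$. For $f\in\mathcal A_V$ we write $[y^c]f$ for its Laurent coefficients in the domain where $0<|y_u|<|y_v|$ whenever $u<v$.

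The exponents $c$ lie in $E_V=\{c\in\mathbb R^V:c_V=0\}$. A \emph{chamber} is a connected component of the complement in $E_V$ of the hyperplanes $c_A=0$, where $\emptyset\ne A\subsetneq V$.

We start with one variable. A function $g\in\mathbb C[\zeta,\zeta^{-1},(1-\zeta)^{-1}]$ has Laurent expansions around $0$ and around $\infty$, and
\[
\gamma_g(k):=[\zeta^k]_0\,g-[\zeta^k]_\infty\, g=-\operatorname*{Res}_{\zeta=1}\,g(\zeta)\zeta^{-k-1}
\]
is a polynomial in $k$. For either expansion, the coefficients agree with a polynomial $g^+(k)$ for $k\gg0$ and with a polynomial $g^-(k)$ for $k\ll0$. The pair $(g^+,g^-)$ is $(\gamma_g,0)$ for the first expansion and $(0,-\gamma_g)$ for the second. In both cases
\begin{equation}\label{OneVar}
g^+-g^-=\gamma_g.
\end{equation}

\begin{defn}
Let $\tau$ be a tree with vertex set $V$, with edges oriented arbitrarily. For an edge $e=(u,v)$ put $\zeta_e=y_u/y_v$. The two components of $\tau\setminus e$ are the sides of $e$, and $V_e$ is the side containing $u$. A tree function on $\tau$ is a product $\prod_{e\in\tau}g_e(\zeta_e)$ with $g_e\in\mathbb C[\zeta,\zeta^{-1},(1-\zeta)^{-1}]$.
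\end{defn}

\begin{lem}\label{LemSpan}
Tree functions span $\mathcal A_V$.
\end{lem}

\begin{proof}
The algebra is spanned by the functions of degree zero of the form $y^c/\prod_e\delta_e^{k_e}$, where $e=\{u,v\}$ runs over pairs, $\delta_e=\pm(y_u-y_v)$ and $k_e\ge0$. Order the pairs. Suppose that the pairs with $k_e>0$ contain a cycle, and let $e_0$ be its largest edge. Then $1=\sum\pm\delta_e/\delta_{e_0}$, summed over the other edges of the cycle. Multiplying by this identity gives terms in which one unit of exponent has moved to a larger edge. The total $\sum_e k_e$ is unchanged, so the procedure terminates, and it does so with forests.

Complete each forest to a tree. Since
\begin{equation}\label{Monomial}
y^c=\prod_{e\in\tau}\zeta_e^{\,c_{V_e}}\qquad\text{for all integer }c\in E_V,
\end{equation}
each resulting term is a tree function.
\end{proof}

\begin{lem}\label{LemChamber}
For $f\in\mathcal A_V$ and a chamber $\ch$, there is a unique polynomial $P^{\ch}_f$ on $E_V$ which equals $[y^c]f$ at all integer points $c\in\ch$ far enough from the boundary of $\ch$. It is linear in $f$ and satisfies
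\begin{equation}\label{Theta}
P^{\ch}_{\theta_vf}(c)=c_v\,P^{\ch}_f(c).
\end{equation}
For a tree function we have
\begin{equation}\label{TreePoly}
P^{\ch}_f(c)=\prod_{e\in\tau}g_e^{\pm}(c_{V_e}),
\end{equation}
where each sign is that of $c_{V_e}$ on $\ch$.
\end{lem}

\begin{proof}
Formula (\ref{TreePoly}) follows from (\ref{Monomial}), with each $g_e$ expanded as the order on $V$ dictates. Lemma \ref{LemSpan} then gives existence in general. Uniqueness holds because the points in question include all lattice points of a translate of an open cone. Finally, $[y^c]\theta_vf=c_v[y^c]f$.
\end{proof}

We write $\chi_{\ch}(f)=P_f^{\ch}(0)$. By (\ref{Theta}), the functional $\chi_\ch$ vanishes on every $\theta_vf$. By (\ref{TreePoly}), a tree function has $P_f^\ch=0$ if some $g_e$ is a Laurent polynomial, and $P_f^\ch$ is constant if every $g_e$ is $(1-\zeta^{\pm1})^{-1}$.

\begin{defn}
Let $V=A\sqcup B$ with $\#A,\#B\ge2$. A wall point for $A$ is a point $c^0\in E_V$ such that the only non-empty proper subsets $A'$ with $c^0_{A'}=0$ are $A$ and $B$. It lies in the closure of two chambers $\ch_+$ and $\ch_-$, on which $c_A>0$ and $c_A<0$ respectively. Its restrictions to $A$ and $B$ lie in chambers $\ch(A)\subset E_A$ and $\ch(B)\subset E_B$. The jump of $f$ at $c^0$ is the polynomial
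\[
\Jump[f]=P_f^{\ch_+}-P_f^{\ch_-}.
\]
\end{defn}

Let $f^{(s)}$ denote $f$ with $y_v$ replaced by $sy_v$ for every $v\in A$. We write $\mathbf e_v$ for the coordinate vectors.

\begin{lem}\label{LemWall}
Fix a wall point for $A$.
\begin{enumerate}
\item Let $f$ be a tree function on $\tau$. If $A$ is not a side of an edge of $\tau$, then $\Jump[f]=0$. Otherwise $f=f_Af_B\,g(y_u/y_v)$, with $u\in A$, $v\in B$ and tree functions $f_A$, $f_B$ on $A$, $B$, and
\[
\Jump[f](c)=\gamma_g(c_A)\,P^{\ch(A)}_{f_A}\big(c|_A-c_A\mathbf e_u\big)\,P^{\ch(B)}_{f_B}\big(c|_B+c_A\mathbf e_v\big).
\]
\item Let $f\in\mathcal A_V$. If $f^{(s)}\to0$ both as $s\to0$ and as $s\to\infty$, for generic $y$, then $\Jump[f](0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A sign in (\ref{TreePoly}) differs between $\ch_+$ and $\ch_-$ only if the sides of the edge are $A$ and $B$. Such an edge contributes $\gamma_g(c_A)$, by (\ref{OneVar}). For an edge inside $A$, the side not containing $u$ is the same in $\tau$ and in $\tau|_A$, and similarly for $B$. This proves the first part.

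For the second part, define
\[
\Delta f=[s^0]_0\,f^{(s)}-[s^0]_\infty\, f^{(s)},
\]
using the expansions around $s=0$ and $s=\infty$. Expanding in $s$ removes the denominators that join $A$ to $B$. The coefficient of $s^0$ has degree zero in each of the two groups of variables. So $\Delta$ is a linear map from $\mathcal A_V$ to $\mathcal A_A\otimes\mathcal A_B$. Our hypothesis gives $\Delta f=0$, and it is enough to show that for all $f$
\begin{equation}\label{ConstJump}
\Jump[f](0)=\big(\chi_{\ch(A)}\otimes\chi_{\ch(B)}\big)(\Delta f).
\end{equation}

We may assume that $f$ is a tree function. If $A$ is a side of an edge, then $\Delta f=\gamma_g(0)f_Af_B$, and (\ref{ConstJump}) follows from the first part. Otherwise at least two edges of $\tau$ join $A$ to $B$, so one of $\tau|_A$ and $\tau|_B$ is disconnected, say $\tau|_A$. Then $\Delta f$ is a sum of products whose first factor is a monomial divided by powers of the $\delta_e$ with $e\in\tau|_A$. Complete $\tau|_A$ to a tree on $A$. Each such factor becomes a tree function with a monomial on some edge, so $\chi_{\ch(A)}$ vanishes on it. Both sides of (\ref{ConstJump}) are then zero.
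\end{proof}

\subsection{Unitary case preliminaries}

Recall that $K_{\lambda,\mu}$ is the coefficient of $y^\mu$ in the Schur polynomial $s_\lambda(y)$, so it is symmetric in $\mu$. The following is well known, see \cite{DG,BG}.

\begin{prop}\label{PropMoments}
Let $a\in\{0,\dots,N\}^m$ and $b\in\{0,\dots,N\}^n$ with $|a|=|b|$. Then
\[
\mathrm M_N(a,b)=\sum_{\nu:\ \nu_1\le N}K_{\nu,a}K_{\nu,b}=K_{(N^m),\,(N-a_1,\dots,N-a_m,b_1,\dots,b_n)}.
\]
If $N\ge|a|$, this is the number of integer points of $\mathcal T(a,b)$.
\end{prop}

\begin{proof}
We have $\prod_i\Sc_{a_i}=\sum_\nu K_{\nu,a}s_{\nu'}(\mathbf g)$, so the first equality is the orthogonality of characters. For the second, split a rectangular tableau into its first $m$ letters and its last $n$ letters. The latter fill a rotated diagram $\nu$ in $K_{\nu,b}$ ways. The complementary diagram has Schur polynomial $(y_1\cdots y_m)^Ns_\nu(y_1^{-1},\dots,y_m^{-1})$, which gives $K_{\nu,a}$. If $N\ge|a|$ the restriction on $\nu_1$ is vacuous, and the Cauchy identity gives the last claim.
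\end{proof}

Fix $1\le r\le d-1$. For $\mu\in\mathbb R^d$ put $w=w(\mu)=\mu_{[d]}/r$, and define
\[
\mathcal C=\{\mu\in\mathbb R^d:0\le\mu_i\le w\text{ for all }i\}.
\]
By a lattice point of $\mathcal C$ we mean one for which $\mu$ and $w$ are integral. For such a point we write $K(\mu)=K_{(w^r),\mu}$, which is positive because $(w^r)$ dominates $\mu$. We use two classical facts. The first is the Laplace expansion of the Weyl character formula, see \cite{BG}:
\begin{equation}\label{Weyl}
s_{(w^r)}(y_1,\dots,y_d)=\sum_{S\subset[d],\ \#S=r}F_S\prod_{i\in S}y_i^w,\qquad F_S=\prod_{i\notin S,\ j\in S}\frac1{1-y_i/y_j}.
\end{equation}
The second is the piecewise polynomiality of Kostka numbers \cite{BGR,Rassart}, restricted to rectangles.

\begin{thm}\label{ThmPiecewise}
The cone $\mathcal C$ is a finite union of closed polyhedral cones, on each of which $K$ agrees with a polynomial at all lattice points.
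\end{thm}

Suppose that $\mu_A=jw$ for some $\mu\in\mathrm{int}(\mathcal C)$, some $\emptyset\ne A\subsetneq[d]$ and some integer $j$. Then $0<j<\#A$ and $0<r-j<d-\#A$, so $(A,j)$ is admissible. Two admissible pairs define the same hyperplane only if they are equal or of the form $(A,j)$ and $(A^c,r-j)$. We call the components of the complement of these hyperplanes in $\mathrm{int}(\mathcal C)$ \emph{cells}.

For a cell $\mathcal D$ and an $r$-subset $S$, the points $\mu-w\mathbf 1_S$ with $\mu\in\mathcal D$ therefore lie in a single chamber $\ch_S$ of $E_{[d]}$. Define
\begin{equation}\label{CellPoly}
\mathsf P_{\mathcal D}(\mu)=\sum_{S}P^{\ch_S}_{F_S}(\mu-w\mathbf 1_S).
\end{equation}

\begin{lem}\label{LemCell}
We have $K(\mu)=\mathsf P_{\mathcal D}(\mu)$ at every lattice point of the closure of $\mathcal D$. In particular
\begin{equation}\label{SumOne}
\sum_S\chi_{\ch_S}(F_S)=1 .
\end{equation}
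\end{lem}

\begin{proof}
By (\ref{Weyl}) and Lemma \ref{LemChamber}, the equality holds far from the boundary of $\mathcal D$. The cones of Theorem \ref{ThmPiecewise} that meet $\mathcal D$ in a set with non-empty interior cover a dense subset of $\mathcal D$, and hence its closure. The polynomial of each such cone agrees with $\mathsf P_{\mathcal D}$ at all lattice points of a translate of an open cone, so it equals $\mathsf P_{\mathcal D}$. Taking $\mu=0$ gives (\ref{SumOne}).
\end{proof}

\section{Proofs for the unitary group}\label{SectionU}

\subsection{An urn identity}

Given variables $x_1,\dots,x_m$, write $\theta_l=x_l\,\partial/\partial x_l$ and define
\[
Q_k(y)=\prod_{i\ne k}\Big(1-\frac{x_i}y\Big),\qquad L_k=\frac1{Q_k(x_k)},\qquad L^p=\prod_{k=1}^mL_k^{p_k}\quad\text{for }p\in\mathbb Z_{\ge0}^m .
\]
The $L_k$ are the coefficients in the partial fraction expansion
\begin{equation}\label{Partial}
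\prod_{i=1}^m\frac1{1-x_i/z}=\sum_{k=1}^m\frac{L_k}{1-x_k/z}.
\end{equation}
For $j,l\in[m]$ we introduce the Laurent polynomials
\begin{equation}\label{PhiDef}
\varphi_{jl}=\int_{x_j}^\infty\big(Q_l(y)-1\big)\frac{dy}y=\sum_{\emptyset\ne U\subset[m]\setminus\{l\}}\frac{(-1)^{\#U}}{\#U}\prod_{i\in U}\frac{x_i}{x_j}.
\end{equation}

\begin{prop}\label{PropUrn}
For all $j\in[m]$ and $p\in\mathbb Z_{\ge0}^m$,
\begin{equation}\label{Urn}
|p|\,L^{p+\mathbf e_j}=p_j\,L^p-\sum_{l=1}^m\theta_l\big(\varphi_{jl}L_jL^p\big).
\end{equation}
\end{prop}

\begin{proof}
Let $D_j=\sum_l\varphi_{jl}\theta_l$. We first show that
\begin{equation}\label{Affine}
D_jL_k=\delta_{jk}-L_k .
\end{equation}
We have $\theta_l\log L_k=x_l/(x_k-x_l)$ for $l\ne k$, and $\sum_l\theta_l\log L_k=0$. Therefore
\begin{align*}
\sum_l\big(Q_l(y)-1\big)\theta_l\log L_k&=\sum_{l\ne k}\big(Q_l(y)-Q_k(y)\big)\frac{x_l}{x_k-x_l}\\
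&=-\sum_{l\ne k}\frac{x_l}y\prod_{i\ne k,l}\Big(1-\frac{x_i}y\Big)=-yQ_k'(y).
\end{align*}
Integrating against $dy/y$ from $x_j$ to $\infty$ gives $D_j\log L_k=Q_k(x_j)-1$. Since $Q_k(x_j)=\delta_{jk}/L_k$, this is (\ref{Affine}).

Next, $\varphi_{jl}$ does not involve $x_l$ when $l\ne j$. Hence
\[
\sum_l\theta_l\varphi_{jl}=\theta_j\varphi_{jj}=1-Q_j(x_j)=1-\frac1{L_j}.
\]
By the product rule and (\ref{Affine}),
\[
\sum_l\theta_l\big(\varphi_{jl}L_jL^p\big)=(L_j-1)L^p+(1-L_j)L^p+\big(p_j-|p|L_j\big)L^p ,
\]
which is (\ref{Urn}).
\end{proof}

\subsection{The jump of the Cauchy kernel}

In this subsection $V$ indexes the variables $x_1,\dots,x_m,z_1,\dots,z_n$, and the total order on $V$ is arbitrary. Let
\[
F=\prod_{i=1}^m\prod_{j=1}^n\frac1{1-x_i/z_j}.
\]
For a map $\sigma:[n]\to[m]$ put $p_k(\sigma)=\#\sigma^{-1}(k)$ and $\Lambda_\sigma=\prod_j(1-x_{\sigma(j)}/z_j)^{-1}$. By (\ref{Partial}),
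\begin{equation}\label{Expand}
F=\sum_\sigma L^{p(\sigma)}\Lambda_\sigma .
\end{equation}
The operator $\hat\theta_l=\theta_l+\sum_{j\in\sigma^{-1}(l)}z_j\,\partial/\partial z_j$ annihilates $\Lambda_\sigma$. So for every $p$, not only for $p(\sigma)$, Proposition \ref{PropUrn} gives
\begin{equation}\label{UrnLeaves}
|p|\,L^{p+\mathbf e_k}\Lambda_\sigma=p_k\,L^p\Lambda_\sigma-\sum_{l}\hat\theta_l\big(\varphi_{kl}L_kL^p\Lambda_\sigma\big).
\end{equation}

We first apply this to the constant term. For $k\in[m]$ define the tree function
\[
G_k=\prod_{i\ne k}\frac1{1-x_i/x_k}\prod_{j=1}^n\frac1{1-x_k/z_j}.
\]

\begin{lem}\label{LemConst}
For $m,n\ge1$ and every chamber $\ch$ we have $\chi_\ch(F)=\sum_k\chi_\ch(G_k)$.
\end{lem}

\begin{proof}
By (\ref{Theta}) and (\ref{UrnLeaves}), for $p\ne0$,
\[
\chi_\ch(L^{p+\mathbf e_k}\Lambda_\sigma)=\frac{p_k}{|p|}\,\chi_\ch(L^p\Lambda_\sigma).
\]
If $\sigma$ takes at least two values, use this to lower one positive coordinate of $p(\sigma)$ to zero. The last step has factor $0$, so this $\sigma$ contributes nothing in (\ref{Expand}). If $\sigma$ is constant with value $k$, then lowering $n\mathbf e_k$ to $\mathbf e_k$ has factor $1$ at each step, and $L_k\Lambda_\sigma=G_k$.
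\end{proof}

Now let $I\subset[m]$ and $J\subset[n]$ be non-empty proper subsets. Let $A$ index the variables $x_i$ with $i\in I$ and $z_j$ with $j\in J$, and let $B$ index the rest. We write $F^A$, $G_k^A$ for the functions $F$, $G_k$ formed from the variables of $A$ alone, and similarly for $B$. For polynomials in $c$, the symbol $\equiv$ means that the constant and linear terms agree.

\begin{prop}\label{PropJump}
At every wall point for $A$,
\[
\Jump[F](c)\equiv-\beta_m(\#I)\,\beta_n(\#J)\;\chi_{\ch(A)}(F^A)\,\chi_{\ch(B)}(F^B)\;c_A .
\]
\end{prop}

\begin{proof}
Put $m_1=\#I$, $m_2=m-m_1$, $n_1=\#J$ and $n_2=n-n_1$. We treat the terms of (\ref{Expand}) in three steps.

\emph{Step 1: maps which do not respect the wall.}
By Lemma \ref{LemSpan} applied to the variables $x_i$, the function $L^{p(\sigma)}\Lambda_\sigma$ is a combination of tree functions in which each $z_j$ is a leaf attached to $x_{\sigma(j)}$. If $A$ is a side of an edge of such a tree, then $A$ and $B$ are connected and have at least two vertices each. Every leaf is then on the same side as its neighbour. By Lemma \ref{LemWall}(1), only maps with
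\begin{equation}\label{Compatible}
\sigma(J)\subset I,\qquad\sigma(J^c)\subset I^c
\end{equation}
contribute to the jump. We fix such a map. Note that $\Lambda_\sigma^{(s)}=\Lambda_\sigma$.

\emph{Step 2: the urn.}
Let $p\in\mathbb Z^m_{\ge0}$ satisfy $p_I\ge1$ and $p_{I^c}\ge1$. As $s\to0$, the definition of $L_k$ and (\ref{PhiDef}) give
\[
\begin{array}{lll}
L_k^{(s)}=O(s^{m_2}),&\varphi_{kl}^{(s)}=O(s^{-m_2})&\text{for }k\in I,\\[3pt]
L_k^{(s)}=O(1),&\varphi_{kl}^{(s)}=O(1)&\text{for }k\notin I.
\end{array}
\]
So $(\varphi_{kl}L_k)^{(s)}$ is bounded for all $k$ and $l$, while $(L^p)^{(s)}\to0$ because $p_I\ge1$. All functions have degree zero, so the limit $s\to\infty$ is the same with $I$ and $I^c$ exchanged. Lemma \ref{LemWall}(2) now shows that $\Jump[\varphi_{kl}L_kL^p\Lambda_\sigma]$ has no constant term.

By (\ref{Theta}), applying $\hat\theta_l$ multiplies the jump by a linear form. Hence the jump of the last sum in (\ref{UrnLeaves}) has neither a constant nor a linear term, and
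\begin{equation}\label{JumpUrn}
\Jump[L^{p+\mathbf e_k}\Lambda_\sigma]\equiv\frac{p_k}{|p|}\,\Jump[L^p\Lambda_\sigma]\qquad\text{whenever }p_I\ge1\text{ and }p_{I^c}\ge1 .
\end{equation}

If $\sigma$ takes two values in $I$, or two values in $I^c$, we can lower one of the corresponding coordinates of $p(\sigma)$ to zero without leaving the range of (\ref{JumpUrn}). Then $\Jump[L^{p(\sigma)}\Lambda_\sigma]\equiv0$.

The remaining maps send all of $J$ to some $k\in I$ and all of $J^c$ to some $l\in I^c$. We call this map $\sigma_{kl}$. For it, (\ref{JumpUrn}) gives
\begin{equation}\label{AfterUrn}
\Jump[L_k^{n_1}L_l^{n_2}\Lambda_{\sigma_{kl}}]\equiv\prod_{i=1}^{n_1-1}\frac i{i+n_2}\prod_{i=1}^{n_2-1}\frac i{i+1}\;\Jump[L_kL_l\Lambda_{\sigma_{kl}}]=\beta_n(n_1)\,\Jump[L_kL_l\Lambda_{\sigma_{kl}}].
\end{equation}

\emph{Step 3: two Lagrange weights.}
Put $\zeta=x_k/x_l$. The factors of $L_kL_l$ that involve only $x_k$ and $x_l$ give $(1-\zeta)^{-1}(1-\zeta^{-1})^{-1}$. For $i\ne k,l$, the factors involving $x_i$ give
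\[
\frac1{(1-x_i/x_k)(1-x_i/x_l)}=\frac1{1-\zeta}\cdot\frac1{1-x_i/x_k}+\frac1{1-\zeta^{-1}}\cdot\frac1{1-x_i/x_l}.
\]
This expresses $L_kL_l\Lambda_{\sigma_{kl}}$ as a sum of tree functions, in which every other vertex is a leaf attached to $x_k$ or to $x_l$. The set $A$ is a side of an edge in exactly one of them, namely
\[
G_k^A\,G_l^B\,g(\zeta),\qquad g(\zeta)=\frac1{(1-\zeta)^{m_1}(1-\zeta^{-1})^{m_2}}=\frac{(-\zeta)^{m_2}}{(1-\zeta)^m}.
\]
Here
\[
\gamma_g(c_A)=\frac{(-1)^{m_2}}{(m-1)!}\prod_{i=1-m_2}^{m_1-1}(c_A+i)\equiv-\beta_m(m_1)\,c_A .
\]
The chamber polynomials of $G_k^A$ and $G_l^B$ are constants. So Lemma \ref{LemWall}(1) yields
\[
\Jump[L_kL_l\Lambda_{\sigma_{kl}}]\equiv-\beta_m(m_1)\,\chi_{\ch(A)}(G_k^A)\,\chi_{\ch(B)}(G_l^B)\,c_A .
\]
Insert this in (\ref{AfterUrn}) and sum over $k\in I$ and $l\in I^c$. Lemma \ref{LemConst}, applied to $A$ and to $B$, completes the proof.
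\end{proof}

\subsection{The linear coefficient}

\begin{proof}[Proof of formula (\ref{MainFormula}) in Theorem \ref{MainThmU}]
For a cell $\mathcal D$, let $\ell_{\mathcal D}$ be the homogeneous linear part of $\mathsf P_{\mathcal D}$. By Lemma \ref{LemCell}, we have $\mathsf K_{\lambda,\mu}(N)=\mathsf P_{\mathcal D}(N\mu)$ for lattice points $\mu$ in the closure of $\mathcal D$. Hence $\mathsf K'_{\lambda,\mu}(0)=\ell_{\mathcal D}(\mu)$.

Let $\mathcal D_+$ and $\mathcal D_-$ be cells with a common facet in the hyperplane $\mu_A=jw$, with $\mu_A>jw$ on $\mathcal D_+$. Put $B=A^c$. Choose a point $\mu^0\in\mathrm{int}(\mathcal C)$ of this facet which lies on none of the other hyperplanes, and put $w^0=w(\mu^0)$. We compare the two sums (\ref{CellPoly}) term by term.

If $\#(S\cap A)\ne j$, then $\mu^0-w^0\mathbf 1_S$ lies in a chamber, and the two terms are equal. If $\#(S\cap A)=j$, it is a wall point for $A$. In that case we apply Proposition \ref{PropJump} to $F_S$, with the variables outside $S$ as the $x$'s and those in $S$ as the $z$'s. The parameters are
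\[
m=d-r,\qquad \#I=\#A-j,\qquad n=r,\qquad \#J=j,\qquad c_A=\mu_A-jw .
\]
The sets $I$ and $J$ are non-empty and proper because $(A,j)$ is admissible.

The function $F_S^A$ and the chamber $\ch(A)$ depend only on $S\cap A$, and likewise for $B$. So the sum over $S$ factorises:
\[
\ell_{\mathcal D_+}-\ell_{\mathcal D_-}=-\beta_r(j)\,\beta_{d-r}(\#A-j)\,(\mu_A-jw)\sum_{S\cap A}\chi_{\ch(A)}(F_S^A)\sum_{S\cap B}\chi_{\ch(B)}(F_S^B).
\]
The restriction $\mu^0|_A$ has sum $jw^0$ and coordinates in $(0,w^0)$. No non-empty proper subset of its coordinates has sum in $w^0\mathbb Z$, by the choice of $\mu^0$. Thus it lies in a cell for the parameters $(\#A,j)$ in place of $(d,r)$. The first sum above is the left side of (\ref{SumOne}) for that cell, so it equals $1$. The same holds for the second sum. We obtain
\[
\ell_{\mathcal D_+}-\ell_{\mathcal D_-}=-\beta_r(j)\,\beta_{d-r}(\#A-j)\,(\mu_A-jw).
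\]

The function $\Phi$ is linear on each cell. Our hyperplane occurs twice in its definition, as $(A,j)$ and as $(A^c,r-j)$, with equal weights. So the change in $\Phi$ from $\mathcal D_-$ to $\mathcal D_+$ is exactly opposite to the change in $\ell_{\mathcal D}$. Any two cells are joined by a chain of adjacent cells. It follows that $\ell_{\mathcal D}+\Phi$ is given by the same linear form on every cell.

At lattice points this form equals $\mathsf K'_{\lambda,\mu}(0)+\Phi(\mu)$, which is symmetric in $\mu$. It is therefore a multiple of $w$. At $\mu=(w^r,0^{d-r})$ the polynomial $\mathsf K_{\lambda,\mu}$ is identically $1$, so the form equals $\Phi(w^r,0^{d-r})$.
\end{proof}

\begin{proof}[Proof of concavity and positivity in Theorem \ref{MainThmU}]
Concavity holds because $\Phi$ is convex and $\Phi(w^r,0^{d-r})$ is linear in $w$. Put
\[
U=\{i:\mu_i=w\},\qquad M=\{i:0<\mu_i<w\},\qquad r'=r-\#U .
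\]
The point $\mu/w$ lies in the relative interior of the face of the hypersimplex whose vertices are the $\mathbf 1_S$ with $U\subset S\subset U\cup M$ and $\#S=r$. So $\mu=\sum_S\pi_S\,w\mathbf 1_S$ is a convex combination over these sets, with every $\pi_S>0$. By convexity and symmetry,
\[
\Phi(\mu)\le\sum_S\pi_S\,\Phi(w\mathbf 1_S)=\Phi(w^r,0^{d-r}).
\]

Suppose that $2\le r'\le\#M-2$. Let $A$ consist of $U$ and two elements of $M$, and let $j=\#U+1$. This pair is admissible, and $\#(S\cap A)-j$ takes both of the values $1$ and $-1$. The inequality is therefore strict.

Otherwise $M$ is empty, or $r'=1$, or $r'=\#M-1$. Deleting a coordinate equal to $0$ does not change the Kostka number. Neither does deleting a coordinate equal to $w$ together with one row of the rectangle. We are left with the empty shape, or with a weight multiplicity in a symmetric power of $\mathbb C^{\#M}$, or in its dual twisted by a power of the determinant. In each case $\mathsf K_{\lambda,\mu}$ is identically $1$.
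\end{proof}

\section{Proofs for transportation polytopes}\label{SectionT}

\subsection{General margins}

Throughout this section $I$ and $J$ run over the non-empty proper subsets of $[m]$ and $[n]$, and $\kappa_{IJ}=\beta_m(\#I)\beta_n(\#J)$. These weights do not change when $I$ or $J$ is replaced by its complement.

\begin{proof}[Proof of Theorem \ref{MainThmT}]
By Proposition \ref{PropMoments}, $\mathsf T_{a,b}=\mathsf K_{\lambda,\mu}$ with $r=m$, $d=m+n$, $w=t$ and $\mu=(t-a_1,\dots,t-a_m,b_1,\dots,b_n)$. Write a subset $A\subset[d]$ as a set $I'$ of rows together with a set $J'$ of columns. Up to its weight, the pair $(A,j)$ contributes
\[
\big|(\#I'-j)t\big|-\big|(\#I'-j)t-a_{I'}+b_{J'}\big|
\]
to (\ref{MainFormula}). For $j\ne\#I'$ this is linear in $(a,b)$, since $|a_{I'}-b_{J'}|\le t$. The sum of these linear terms is symmetric in $a$ and in $b$, so it is a multiple of $t$. For $j=\#I'$, admissibility says that $I'$ and $J'$ are non-empty and proper. Hence
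\begin{equation}\label{AbsForm}
\mathsf T'_{a,b}(0)=Ct-\frac14\sum_{I,J}\kappa_{IJ}\,|a_I-b_J|,
\end{equation}
where $C$ depends only on $m$ and $n$.

We claim that
\begin{equation}\label{CovForm}
\mathsf T'_{a,b}(0)=\frac12\sum_{I,J}\kappa_{IJ}\Big(\min\{a_I,b_J\}-\frac{a_Ib_J}t\Big).
\end{equation}
Write $2\min\{a_I,b_J\}=a_I+b_J-|a_I-b_J|$. By the symmetry under complements, the weighted sums of $a_I+b_J$ and of $a_Ib_J/t$ are fixed multiples of $t$. So the right side of (\ref{CovForm}) also has the form (\ref{AbsForm}). Both sides vanish when $a=(t,0,\dots,0)$ and $b=(t,0,\dots,0)$. The constants therefore agree, which proves (\ref{CovForm}).

Summing the bracket in (\ref{CovForm}) over $(I,J)$, $(I^c,J)$, $(I,J^c)$ and $(I^c,J^c)$ gives $2\min\{a_I,t-a_I,b_J,t-b_J\}$. This proves (\ref{TFormula}). If $\mathcal T(a,b)$ is not a point, then $a$ and $b$ each have at least two positive coordinates, so some term of (\ref{TFormula}) is positive.

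We turn to (\ref{OTFormula}). Its right side and that of (\ref{CovForm}) are homogeneous in $(a,b)$, so to compare them we may rescale to $t=1$. A matrix $X\in\mathcal T(a,b)$ is then a coupling of the laws $\sum_ia_i\delta_{\xi_i}$ and $\sum_jb_j\delta_{\eta_j}$. Their distribution functions are $a_{I(u)}$ and $b_{J(v)}$, where $I(u)=\{i:\xi_i\le u\}$ and $J(v)=\{j:\eta_j\le v\}$. The joint distribution function of a coupling is at most the minimum of these two, with equality for the monotone coupling. Hoeffding's covariance formula then gives
\[
\max_X\sum_{i,j}X_{ij}\xi_i\eta_j=\sum_ia_i\xi_i\sum_jb_j\eta_j+\iint\Big(\min\{a_{I(u)},b_{J(v)}\}-a_{I(u)}b_{J(v)}\Big)\,du\,dv .
\]
The first term has mean zero. The integrand is non-negative, and it vanishes when $I(u)$ or $J(v)$ is empty or full. The logistic distribution function $\Psi$ satisfies $\Psi'=\Psi(1-\Psi)$, so
\[
\int_{\mathbb R}\mathbb P\big(I(u)=I\big)\,du=\int_0^1\psi^{\#I-1}(1-\psi)^{m-\#I-1}\,d\psi=\beta_m(\#I).
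\]
Taking expectations and comparing with (\ref{CovForm}) proves (\ref{OTFormula}).

Finally, $\xi_i\eta_j\le(\xi_i^2+\eta_j^2)/2$ and $\mathbb E\xi_i^2=\pi^2/3$. With (\ref{OTFormula}) this gives the bound $\pi^2t/6$.
\end{proof}

\subsection{Magic squares}

\begin{proof}[Proof of Corollary \ref{CorMagic}]
Take $a=b=(1^n)$ in (\ref{CovForm}) and group the terms by $p=\#I$ and $q=\#J$. We have $\binom np\beta_n(p)=\frac n{p(n-p)}$. For $p\le q$ we also have $\min\{p,q\}-pq/n=p(n-q)/n$. Therefore
\[
\mathsf H_n'(0)=\sum_{1\le p\le q\le n-1}\frac n{(n-p)q}-\frac12\sum_{p=1}^{n-1}\frac n{p(n-p)}=nS_n-\sum_{k=1}^{n-1}\frac1k,
\]
where $S_n$ is the sum of $1/(ij)$ over $1\le i,j\le n-1$ with $i+j\ge n$. We have $S_2=1$ and
\[
S_{n+1}-S_n=\frac1{n^2}+\frac2n\sum_{k=1}^{n-1}\frac1k-\sum_{k=1}^{n-1}\frac1{k(n-k)}=\frac1{n^2}.
\]
So $S_n=\sum_{k<n}k^{-2}$, which gives (\ref{MagicFormula}). In particular $\mathsf H_n'(0)/n\to\pi^2/6$.

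Put $\varepsilon=\pi^2n/(6\log n!)$, and suppose that every root of $\mathsf H_n$ satisfies $-\Re\rho>\varepsilon|\rho|$. Since $\mathsf H_n(0)=1$ and $\mathsf H_n(1)=n!$, summing over the roots with multiplicity gives
\[
\log n!=\sum_\rho\log\Big|1-\frac1\rho\Big|\le\sum_\rho\frac1{|\rho|}<\frac1\varepsilon\sum_\rho\Re\Big(-\frac1\rho\Big)=\frac{\mathsf H_n'(0)}\varepsilon\le\log n!,
\]
a contradiction. The statement about sectors follows because $\varepsilon\to0$.
\end{proof}

\end{document}
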